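\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyl}{\mathcal{C}yl}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{The Goussarov--Habiro conjecture up to degree sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31, 20C07, 20F18}
\keywords{Homology cylinder, finite-type invariant, clasper, N-series, dimension subgroup}

\begin{abstract}
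The Goussarov--Habiro conjecture predicts that two homology cylinders over a surface $\Sigma$ are $Y_{d+1}$-equivalent as soon as they have the same finite-type invariants of degree at most $d$. It was known for $d\leq 4$ when $\Sigma$ has one boundary component. We prove it for $d\leq 16$ whenever $\Sigma$ has non-empty boundary. For these surfaces and for every $d$, we prove it after inverting the primes $p\leq (d+1)/7$. The same method gives the conjecture for closed surfaces when $d\leq 4$, and for string links when $d\leq 10$. The general conjecture remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Surgery along graph claspers, due to Goussarov and Habiro \cite{Gou,Hab}, gives two ways of comparing compact oriented $3$-manifolds with parametrized boundary. On the one hand, two manifolds are \emph{$Y_k$-equivalent} if they are related by surgeries along connected graph claspers of degree $k$. On the other hand, an invariant $f$ with values in an Abelian group is \emph{of finite type of degree at most $d$} if
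$$
\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma'|} f(M_{\Gamma'})=0
$$
for every family $\Gamma$ of $d+1$ disjoint $Y$-graphs in a manifold $M$. Such an invariant is constant on $Y_{d+1}$-equivalence classes.

Let $\Sigma$ be a compact connected oriented surface. A \emph{homology cylinder} over $\Sigma$ is a manifold which is $Y_1$-equivalent to $\Sigma\times[-1,1]$. Under stacking, homology cylinders form a monoid $\Cyl(\Sigma)$.

\medskip
\noindent\textbf{Conjecture} (Goussarov--Habiro)\textbf{.}
\emph{Homology cylinders over $\Sigma$ which have the same finite-type invariants of degree at most $d$ are $Y_{d+1}$-equivalent.}
\medskip

Massuyeau \cite{Mas} showed that this conjecture (the GHC) is a dimension subgroup problem for the nilpotent group $\Cyl(\Sigma)/Y_{d+1}$. He deduced the GHC for $d\leq 2$, and versions of it over a field for every $d$. In particular, $M$ and $M'$ have the same rational invariants of degree at most $d$ if, and only if, $M^n$ and $M'^n$ are $Y_{d+1}$-equivalent for some $n\geq 1$ \cite[Theorem 1.1]{Mas}.

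For surfaces with one boundary component, Nozaki, Sato and Suzuki proved the cases $d=3$ and $d=4$ \cite{NSS1,NSS2}. They computed the degree $d$ quotient of the $Y$-filtration and detected its elements with the LMO functor. To our knowledge no higher degree was known; see \cite{NSS3,FMS} for recent work on these quotients. Our main result is the following.

\begin{theorem}\label{th:main}
Assume that $\partial\Sigma\neq\varnothing$ and that $d\leq 16$. Two homology cylinders over $\Sigma$ are $Y_{d+1}$-equivalent if, and only if, they have the same finite-type invariants of degree at most $d$.
\end{theorem}

For arbitrary $d$, let $E_d(\Sigma)\subset \Cyl(\Sigma)/Y_{d+1}$ be the set of classes which have the same invariants of degree at most $d$ as $\Sigma\times[-1,1]$. By \cite{Mas}, this is a finite normal subgroup, and two classes have the same invariants if, and only if, they are congruent modulo $E_d(\Sigma)$. Thus the GHC asserts that $E_d(\Sigma)$ is trivial, and Theorem \ref{th:main} is contained in the next statement.

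\begin{theorem}\label{th:primes}
Assume that $\partial\Sigma\neq\varnothing$, and let $p$ be a prime dividing the order of $E_d(\Sigma)$. Then
$$
d\geq 17 \ \text{ if } p=2,\qquad d\geq 20 \ \text{ if } p=3,\qquad d\geq 8p-1\ \text{ if } p\geq 5.
$$
Moreover, for every $\varepsilon>0$ there is a $d_0$, independent of $\Sigma$, such that $d\geq d_0$ implies $p\leq \varepsilon d$.
\end{theorem}

This strengthens Massuyeau's rational theorem, which is the case $R=\Q$ below, in every degree.

\begin{corollary}\label{cor:R}
Assume that $\partial\Sigma\neq\varnothing$. Let $R$ be a subring of $\Q$ in which every prime $p\leq (d+1)/7$ is invertible. Two homology cylinders $M,M'$ over $\Sigma$ have the same finite-type invariants of degree at most $d$ with values in $R$-modules if, and only if, $M^n$ is $Y_{d+1}$-equivalent to $M'^n$ for some $n\geq 1$ which is invertible in $R$.
\end{corollary}

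The method also applies to closed surfaces, for which the GHC was known for $d\leq 2$, and to Habiro's conjecture for string links \cite[Conjecture 6.13]{Hab}. The latter was proved for $d\leq 4$ by Meilhan and Yasuhara \cite{MY1}; see also \cite{MY2} for two strands.

\begin{theorem}\label{th:others}
\leavevmode
\begin{enumerate}
\item If $\Sigma$ is closed, then the GHC holds for $d\leq 4$.
\item Let $d\leq 10$. Two string links in $D^2\times[-1,1]$, with any number of strands, are $C_{d+1}$-equivalent if, and only if, they have the same Vassiliev invariants of degree at most $d$.
\end{enumerate}
\end{theorem}

The proofs use no computation in degree $d$. Instead, they use information on torsion below degree $d/2$. In Section \ref{sec:DSP}, we show that the first layers of an N-series can often be removed without changing the dimension quotients, even when these layers have torsion. What is left has small nilpotency class and can be treated directly.

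In Section \ref{sec:planar}, we use the fact that $\Sigma\times[-1,1]$ is a handlebody when $\partial\Sigma\neq\varnothing$. So we may replace $\Sigma$ by a planar surface. This changes the group law but not the conjecture, and commutators for the new law lie one step deeper in the filtration. We also collect there the results on torsion from \cite{MM1,MM2,NSS1,NSS2,NSS3}, on which the number $16$ depends. The statements above are proved in Section \ref{sec:GH}, and an appendix deals with Jacobi diagrams of degree five.

We neither prove nor disprove the GHC for $d\geq 17$. Dimension quotients of general groups can be non-trivial \cite{Rips}, at any prime \cite{BM}, so some further topological input seems necessary. See Remark \ref{rem:next}.

\section{Dimension subgroups of filtered groups}\label{sec:DSP}

In this section, we give a criterion for a prime not to occur in a dimension quotient.

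\begin{definition}
A \emph{filtered group} is a group $G$ with a chain of subgroups $G=G_1\geq G_2\geq\cdots$, trivial from some index on, such that $[G_i,G_j]\subset G_{i+j}$. It has \emph{shift} $s\geq 0$ if $[G_i,G_j]\subset G_{i+j+s}$ for all $i,j\geq 1$.
\end{definition}

In other words, $(G_i)_i$ is an N-series of finite length. A subgroup $K$ is filtered by $K_i:=K\cap G_i$, and a quotient by the images of the $G_i$. Both inherit the shift. The \emph{isolator} $\sqrt{G_i}$ is the preimage in $G$ of $\Tors(G/G_i)$.

For $n\geq 1$, let $\Delta_n(G)$ be the ideal of $\Z[G]$ additively spanned by the products
$$
(g_1-1)\cdots(g_r-1),\qquad g_j\in G_{k_j},\quad k_1+\cdots+k_r\geq n,
$$
and let $\Delta_0(G):=\Z[G]$. We set
$$
D_n(G):=G\cap(1+\Delta_n(G))\qquad\text{and}\qquad E_d(G):=D_{d+1}(G)/G_{d+1}.
$$
Filtration-preserving homomorphisms preserve $D_n$. We have $E_d(G)=D_{d+1}(G/G_{d+1})$, since the kernel of $\Z[G]\to\Z[G/G_{d+1}]$ lies in $\Delta_{d+1}(G)$. We also use two facts from \cite[\S 2 and Theorem 4.1]{Mas}: $D_n(G)=G_n$ if $G$ is Abelian, and $D_n(G)\subset\sqrt{G_n}$ in general. So $E_d(G)$ is finite if $G$ is finitely generated.

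\subsection{Removing the first layers}

The next lemma adapts to N-series a classical way of treating split extensions; compare \cite{San,Pas}.

\begin{lemma}\label{lem:split}
Let $G=K\rtimes C$ be a filtered group such that $C$ is Abelian and $G_i=K_iC_i$ for all $i$. Then the inclusion of $K$ induces an isomorphism $E_d(K)\simeq E_d(G)$ for all $d$.
\end{lemma}

\begin{proof}
Let $G$ act on $\Z[K]$ by $(kc)\cdot u:=k\,cuc^{-1}$. We claim that
\begin{equation}\label{eq:action}
(g-1)\cdot\Delta_j(K)\subset\Delta_{i+j}(K)\qquad\text{for all } g\in G_i,\ j\geq 0.
\end{equation}
This is clear for $g\in K_i$. For $c\in C_i$ and $k\in K_l$, we have
$$
c(k-1)c^{-1}-(k-1)=(ckc^{-1}k^{-1}-1)\,k\ \in\Delta_{i+l}(K).
$$
Conjugating the factors of a product one at a time gives (\ref{eq:action}) for $g=c$ and $j\geq 1$. The case $j=0$ follows because $c\cdot 1=1$. The general case follows from $kc-1=(k-1)c+(c-1)$.

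By (\ref{eq:action}), $\Delta_n(G)\cdot 1\subset\Delta_n(K)$. Since $(x-1)\cdot 1=x-1$ for $x\in K$, we get $K\cap D_n(G)=D_n(K)$. Besides, the projection $G\to C$ preserves the filtrations, so it maps $D_n(G)$ into $D_n(C)=C_n$. Hence $D_n(G)=D_n(K)C_n$. As $G_n=K_nC_n$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:peel}
Let $G$ be a finitely generated filtered group with $G=G_k$. Assume that $l=k+1$, or that $l=k+2$ and $\Tors(G/G_{k+1})$ is killed by a prime $p$. Then $E_d(\sqrt{G_l})\simeq E_d(G)$ for all $d$.
\end{proposition}

\begin{proof}
Let $K$ be a subgroup of $G$ which strictly contains $\sqrt{G_l}$, so that $K/G_l$ is infinite. We construct a homomorphism $\varphi:K\to\Z$ vanishing on $G_l$ and an element $x\in K$ such that $\varphi(x)=1$ and
\begin{equation}\label{eq:section}
x^{\varphi(g)}\in K_i\qquad\text{for all } i\geq 1,\ g\in K_i.
\end{equation}
Condition (\ref{eq:section}) is automatic for $i\leq k$ and for $i\geq l$.

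If the Abelian group $K/K_{k+1}$ is infinite, take any surjection $\varphi:K\to\Z$ vanishing on $K_{k+1}$, and any $x\in\varphi^{-1}(1)$.

Otherwise, $l=k+2$ and $K/K_{k+1}$ is killed by $p$. The infinite finitely generated nilpotent group $K/G_l$ maps onto $\Z$, and this defines $\varphi$. The subgroup $\varphi(K_{k+1})$ is $\Z$ or $p\Z$. In the first case, choose $x\in\varphi^{-1}(1)$ in $K_{k+1}$. In the second case any $x\in\varphi^{-1}(1)$ will do, since $x^p\in K_{k+1}$.

By (\ref{eq:section}), Lemma \ref{lem:split} applies to $K=\Ker\varphi\rtimes\langle x\rangle$. So $E_d(\Ker\varphi)\simeq E_d(K)$. The group $\Ker\varphi$ still contains $\sqrt{G_l}$, and its Hirsch length is smaller than that of $K$. Starting from $K=G$, we thus reach $\sqrt{G_l}$ in finitely many steps.
\end{proof}

\subsection{Groups of small nilpotency class}

The following lemma is a standard use of Lazard's correspondence \cite{Laz}.

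\begin{lemma}\label{lem:Lazard}
Let $K$ be a filtered finite $p$-group of nilpotency class less than $p$. Then $D_n(K)=K_n$ for all $n$.
\end{lemma}

\begin{proof}
Lazard's correspondence \cite[Chapter 10]{Khu} gives a bijection $\log:K\to\mathfrak{k}$ onto a Lie algebra over $\Z_{(p)}$, under which the product is given by the Baker--Campbell--Hausdorff series. The sets $\mathfrak{k}_i:=\log K_i$ are ideals, and $[\mathfrak{k}_i,\mathfrak{k}_j]\subset\mathfrak{k}_{i+j}$.

Extend $\log$ additively to $\Z[K]$. By inclusion--exclusion, the image of $(g_1-1)\cdots(g_r-1)$ is the sum of those terms of the series for $\log(g_1\cdots g_r)$ which involve each of $\log g_1,\dots,\log g_r$. These terms have degree less than $p$, and $p$-integral coefficients. Hence $\Delta_n(K)$ is mapped into $\mathfrak{k}_n$. If $x\in D_n(K)$, then $\log x$ is the image of $x-1$, so $x\in K_n$.
\end{proof}

For $p=2$, this only covers Abelian groups. In class two we shall make the group law commutative by means of a bilinear cocycle, an idea from Passi's work on polynomial cocycles \cite{Pas}. The cocycle has to respect the filtration, and the next lemma provides this.

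\begin{lemma}\label{lem:form}
Let $A$ be a finite Abelian $2$-group with a non-degenerate alternating pairing $\beta:A\times A\to Z$, where $Z$ is a finite cyclic group. Let $S$ be a subgroup such that $2S=0$. Then there is a biadditive map $b:A\times A\to Z$ such that
$$
b(x,y)-b(y,x)=\beta(x,y)\qquad\text{and}\qquad b(S,S^\perp)=b(S^\perp,S)=0.
$$
\end{lemma}

\begin{proof}
We use induction on $|A|$. Assume that $A\neq 0$, let $2q$ be its exponent, and write $A[q]$ for the kernel of multiplication by $q$. Set $S':=S\cap qA$. By duality,
\begin{equation}\label{eq:perp}
S'^{\perp}=S^\perp+A[q].
\end{equation}
Call $(u,v)$ \emph{hyperbolic} if $q\beta(u,v)\neq 0$. Such pairs exist, and they remain hyperbolic when elements of $A[q]$ are added to $u$ or $v$. A hyperbolic pair spans a subgroup $L\simeq(\Z/2q)^2$ with $A=L\oplus L^\perp$. We choose the pair so that the projection $\pi:A\to L$ preserves $S$.
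\begin{enumerate}
\item If $S'=0$, then by (\ref{eq:perp}) we can take $u,v\in S^\perp$. So $\pi(S)=0$.
\item If some hyperbolic pair has $qu,qv\in S$, we take it. Then $\pi(S)=L[2]\subset S$.
\item In the remaining case, take a hyperbolic pair with $qu\in S$. Since (2) fails, $u$ is orthogonal to $S'$. By (\ref{eq:perp}), we can assume that $u\in S^\perp$. Then $\pi(S)=L[2]\cap u^\perp=\langle qu\rangle\subset S$.
\end{enumerate}
Thus $S=(S\cap L)\oplus(S\cap L^\perp)$, and $S^\perp$ splits accordingly. Define $b$ on $L^\perp$ by induction, let $b(L,L^\perp)=b(L^\perp,L)=0$, and set
$$
b(\lambda u+\mu v,\lambda'u+\mu'v):=\lambda\mu'\beta(u,v).
$$
The first required identity holds. In case (1), $S\cap L=0$. In cases (2) and (3), $\lambda$ is a multiple of $q$ on $S\cap L$, and $\mu'$ is even on $S^\perp\cap L$. Hence $b(S,S^\perp)=0$. Finally, $b(S^\perp,S)=0$ because $\beta(S,S^\perp)=0$.
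\end{proof}

\begin{proposition}\label{prop:two}
Let $K$ be a filtered finite $2$-group of shift $s$, with $K=K_m$ and $K_{d+1}=1$. Assume that $x^2\in K_n$ for all $x\in K$, where $m\leq n\leq m+s+1$. If
$$
d\leq 2(n+s)\qquad\text{and}\qquad d<3m+2s,
$$
then $D_{d+1}(K)=1$.
\end{proposition}

\begin{proof}
Suppose that $1\neq g\in D_{d+1}(K)$. Divide $K$ by a normal subgroup which is maximal among those not containing $g$. The hypotheses are preserved, and every non-trivial normal subgroup now contains $g$. So the center $Z$ of $K$ is cyclic.

Triple commutators lie in $K_{3m+2s}=1$. Hence $A:=K/Z$ is Abelian, and the commutator induces a non-degenerate alternating pairing $\beta:A\times A\to Z$. Let $a:=\lfloor d/2\rfloor+1$ and $S:=A_a$. Since $n+s+a\geq d+1$, we have $A_n\subset S^\perp$. Since $2A\subset A_n$, it follows that $2S=0$. Let $b$ be given by Lemma \ref{lem:form}. We claim that
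\begin{equation}\label{eq:b}
b(A_i,A_j)=b(A_j,A_i)=0\qquad\text{whenever } i\leq j \text{ and } i+j\geq d+1.
\end{equation}
Indeed, $j\geq a$, so $A_j\subset S$. If $i\geq n$, then $A_i\subset S^\perp$ and we are done. If $i<n$, then $m+s+j\geq i+j\geq d+1$. So $K_j$ is central and $A_j=0$.

The formula $x*y:=xy\,b(\bar x,\bar y)^{-1}$ defines an Abelian group law on $K$, with the same neutral element and the same restriction to $Z$. Let $f:\Z[K]\to(K,*)$ be the additive extension of the identity map. In additive notation, $f(xy)=f(x)+f(y)+b(\bar x,\bar y)$. Therefore
$$
f\big((x-1)(y-1)\big)=b(\bar x,\bar y),\qquad f\big((x-1)(y-1)(z-1)\big)=0.
$$
So $f$ vanishes on the cube of the augmentation ideal. By (\ref{eq:b}) and since $K_{d+1}=1$, it also vanishes on the generators of $\Delta_{d+1}(K)$ with one or two factors. Hence $g=f(g-1)$ is trivial, a contradiction.
\end{proof}

\subsection{The criterion}

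For a nilpotent group $H$, let $\Tors_p(H)$ be the subgroup of elements whose order is a power of $p$.

\begin{definition}
A filtered group $G$ is \emph{$p$-regular below $m$} if there are integers $1=k_0<k_1<\cdots<k_r=m$ such that any two consecutive ones $k<l$ satisfy the following conditions:
\begin{itemize}
\item $\Tors_p(G_k/G_l)$ is trivial;
\item either $l=k+1$, or $l=k+2$ and $\Tors_p(G_k/G_{k+1})$ is killed by $p$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:criterion}
Let $G$ be a finitely generated filtered group of shift $s$ which is $p$-regular below $m$. Then $p$ does not divide $|E_d(G)|$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d+s<p(m+s)$;
\item[(b)] $p=2$ and $d\leq 2(m+s)$;
\item[(c)] $p=2$, $s=1$, $m\geq 5$ and $d\leq 2m+6$, provided that $\Tors_2(G_m/G_{m+1})$ is killed by $2$ and $\Tors_2(G_{m+1}/G_{m+2})$ is trivial.
\end{enumerate}
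\end{theorem}

\begin{proof}
We first discard the torsion prime to $p$. For $H\leq G$, let $H^\bullet$ be the set of $x\in G$ such that $x^e\in H$ for some $e$ prime to $p$. By Hall's theory of isolators \cite[\S 4]{Hall}, $H^\bullet$ is a subgroup and $[H^\bullet,L^\bullet]\subset[H,L]^\bullet$. So $G':=G/\{1\}^\bullet$, filtered by the images of the $G_i^\bullet$, has shift $s$.

Each $G_i^\bullet/G_i$ is finite of order prime to $p$. It follows that
$$
\Tors(G'_k/G'_l)\simeq\Tors_p(G_k/G_l)\qquad\text{for all } k\leq l,
$$
and that the kernel of $E_d(G)\to E_d(G')$ has order prime to $p$. We may therefore assume that all the $\Tors(G_k/G_l)$ are $p$-groups, and prove that $E_d(G)=1$.

Let $k<l$ be consecutive integers of the sequence $k_0,\dots,k_r$. The group $G_k/G_l$ is now torsion-free, so Proposition \ref{prop:peel}, applied to $G_k$, gives $E_d(G_k)\simeq E_d(G_l)$. Hence $E_d(G)\simeq E_d(G_m)$.

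In cases (a) and (b), set $K:=G_m$. In case (c), let $K$ be the isolator of $G_{m+2}$ in $G_m$; then $E_d(K)\simeq E_d(G_m)$ by Proposition \ref{prop:peel} again. In this case the finite group $K/G_{m+2}$ meets the torsion-free group $G_{m+1}/G_{m+2}$ trivially. So it embeds into $\Tors(G_m/G_{m+1})$, and all squares in $K$ lie in $K_{m+2}$.

It remains to see that $D_{d+1}(K/K_{d+1})=1$. A finitely generated nilpotent group whose torsion is a $p$-group is residually a finite $p$-group. So it suffices to treat the finite $p$-quotients of $K/K_{d+1}$. In case (a), they have class less than $p$, because commutators of length $p$ lie in $K_{pm+(p-1)s}\subset K_{d+1}$. Then Lemma \ref{lem:Lazard} applies. In case (b), Proposition \ref{prop:two} applies with $n=m$. In case (c), it applies with $n=m+2$, since $2m+6<3m+2$.
\end{proof}

\section{Homology cylinders over planar surfaces}\label{sec:planar}

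In this section, we gather the topological input for Theorem \ref{th:criterion}.

\subsection{The group of homology cylinders}

Fix an integer $k\geq d$. Let $G(\Sigma):=\Cyl(\Sigma)/Y_{k+1}$, and let $G(\Sigma)_i$ consist of the classes of homology cylinders which are $Y_i$-equivalent to $\Sigma\times[-1,1]$. Unless otherwise stated, $k$ is larger than all degrees under consideration.

\begin{theorem}[Goussarov, Habiro, Massuyeau; see {\cite[\S 3]{Mas}}]\label{th:reduction}
$G=G(\Sigma)$ is a finitely generated filtered group, and the map $\Cyl(\Sigma)\to\Z[G]/\Delta_{d+1}(G)$ is the universal finite-type invariant of degree at most $d$. In particular, $E_d(\Sigma)=E_d(G)$.
\end{theorem}

Suppose that $\Sigma$ has at most one boundary component. Massuyeau and Meilhan \cite{MM1} proved that $Y_2$-equivalence is classified by the first Johnson homomorphism together with the Birman--Craggs homomorphisms. The former takes values in a free Abelian group. The latter assign to $M$ the Rochlin invariants of the homology spheres $S^3(M,j)$, obtained by inserting $M$ along the embeddings $j:\Sigma\to S^3$.

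\begin{lemma}\label{lem:one}
If $\Sigma$ has at most one boundary component and $G=G(\Sigma)$, then $\Tors(G/G_2)$ is killed by $2$, and $\sqrt{G_3}\subset G_2$.
\end{lemma}

\begin{proof}
The first assertion follows from the classification just recalled. Let $M$ represent an element of $\sqrt{G_3}$. Its Johnson homomorphism vanishes. The Casson invariant of $S^3(M,j)$ is an integer-valued finite-type invariant of $M$ of degree at most $2$, so it vanishes by \cite[Theorem 1.1]{Mas}. Its reduction modulo $2$ is the Rochlin invariant. Hence $M$ is $Y_2$-equivalent to the trivial cylinder.
\end{proof}

Now let $F$ be a surface with one boundary component, let $H:=H_1(F;\Z)$, and let $G:=G(F)$. The mapping class group of $F$ acts on $G$ by change of boundary parametrization, and this induces an action of $\Sp(H)$ on each $G_j/G_{j+1}$.

\begin{lemma}\label{lem:sign}
The element $-\mathrm{Id}\in\Sp(H)$ acts on $G_j/G_{j+1}$ as multiplication by $(-1)^j$.
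\end{lemma}

\begin{proof}
For $j\geq 2$, clasper surgery defines an $\Sp(H)$-equivariant surjection onto $G_j/G_{j+1}$ from a module of connected Jacobi diagrams with $j$ trivalent vertices, whose legs are ordered and colored multilinearly by $H$ (see \cite[\S 8.5]{Hab} and \cite{HM}). The number of legs of such a diagram has the parity of $j$.

For $j=1$, the classification of \cite{MM1} embeds $G/G_2$ equivariantly into $\Lambda^3H\oplus B$. Here $B$ is the space of $\Z/2$-valued functions on the set of spin structures of $F$, and $-\mathrm{Id}$ acts trivially on this set.
\end{proof}

\begin{theorem}\label{th:torsion}
The group $G=G(F)$ has the following properties.
\begin{enumerate}
\item $G/G_3$ and $G_3/G_5$ are torsion-free.
\item $\Tors(G_j/G_{j+1})$ is killed by $2$ for $j=1,3,5$.
\item $\Tors(G_6/G_7)$ is killed by $3$.
\item For each $j$, the exponent of $\Tors(G_j/G_{j+1})$ is bounded independently of $F$.
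\end{enumerate}
\end{theorem}

\begin{proof}
The group $G_2/G_3$ is torsion-free \cite{MM2}, hence so is $G/G_3$ by Lemma \ref{lem:one}. The statement on $G_3/G_5$ is \cite[Theorem 1.2]{NSS2}. Assertion (3) is \cite[Theorem 1.2]{NSS3}. Assertion (2) is in Lemma \ref{lem:one} for $j=1$, and in \cite[Theorem 1.7]{NSS1} for $j=3$ (see also \cite[Theorem D]{FMS}).

Let $\A^c_j$ be the Abelian group generated by connected Jacobi diagrams with $j$ trivalent vertices and with legs colored by a basis of $H$, modulo the AS, IHX and self-loop relations. For $j\geq 2$, the surgery map $\A^c_j\to G_j/G_{j+1}$ is onto \cite[\S 8.5]{Hab}, and it is an isomorphism over $\Q$ \cite{CHM}. So $\Tors(G_j/G_{j+1})$ is a quotient of $\Tors(\A^c_j)$. Assertion (2) for $j=5$ now follows from Lemma \ref{lem:five} below.

Finally, $\A^c_j$ is a direct sum of finitely generated groups indexed by the multisets of colors of the legs. There are at most $j+2$ legs, so only finitely many isomorphism types of summands occur as $F$ varies. This proves (4).
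\end{proof}

\subsection{Changing the surface}

Assume that $\partial\Sigma\neq\varnothing$. Let $n$ be the first Betti number of $\Sigma$, and let $P$ be a disk with $n$ holes.

\begin{lemma}\label{lem:change}
The groups $E_d(\Sigma)$ and $E_d(P)$ have the same order.
\end{lemma}

\begin{proof}
Both $\Sigma\times[-1,1]$ and $P\times[-1,1]$ are handlebodies of genus $n$. An orientation-preserving homeomorphism between them induces a bijection $\Cyl(\Sigma)\to\Cyl(P)$ which matches the trivial cylinders. It need not preserve products. However, it commutes with clasper surgery, and the set $E_d$ is defined in terms of clasper surgery only.
\end{proof}

\begin{proposition}\label{prop:planar}
The filtered group $G(P)$ has shift $1$. It is isomorphic to a subgroup of $G(F)$ with the induced filtration, where $F$ has genus $n$ and one boundary component. In particular, it has properties (1)--(4) of Theorem \ref{th:torsion}.
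\end{proposition}

The first assertion is what Habiro's description of the bracket by intersection numbers predicts \cite[\S 8.5]{Hab}. The proof below avoids clasper calculus.

\begin{proof}
Take for $P$ a round disk in the plane with round holes, all centered on the $x$-axis. The rotation $\rho(x,y,t):=(x,-y,-t)$ preserves the genus $n$ surface $\partial(P\times[-1,1])$ and has $2n+2$ fixed points on it. So it is a hyperelliptic involution, and acts as $-\mathrm{Id}$ in homology. Let $F$ be obtained from this surface by removing a small invariant disk around a fixed point. Let $P_0$ be $P$ minus a thin symmetric collar, and set $P_\pm:=P_0\times\{\pm1\}\subset F$.

Identify $P$ with $P_+$. Extension by the trivial cylinder gives a monoid homomorphism $\iota:\Cyl(P)\to\Cyl(F)$. In the other direction, embed $F\times[-1,1]$ in $P\times[-1,1]$ as a collar of $F$, in such a way that $P_+\times[-1,1]$ becomes $P_0\times[\frac12,1]$. Replacing this collar by a homology cylinder gives a map $r:\Cyl(F)\to\Cyl(P)$.

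Both $\iota$ and $r$ preserve every $Y_i$-equivalence. Moreover $r\iota(M)=M$, because $r\iota(M)$ is $M$ with collars attached. So $\iota$ embeds $G(P)$ into $G(F)$, and $G(P)_i=\iota^{-1}(G(F)_i)$. Each $G(P)_i/G(P)_j$ then embeds into $G(F)_i/G(F)_j$, which gives (1)--(4).

Modify $\rho$ near $\partial F$ to get a homeomorphism $h$ of $F$ fixing the boundary. Then $h(P_+)=P_-$, and $h$ acts as $-\mathrm{Id}$ on $H_1(F;\Z)$. Let $x\in G(P)_i$ and $y\in G(P)_j$, and let $y':=h\cdot\iota(y)$. The elements $\iota(x)$ and $y'$ are supported over the disjoint subsurfaces $P_+$ and $P_-$, so they commute. By Lemma \ref{lem:sign}, $\iota(y)=y'^{\,\pm1}z$ for some $z\in G(F)_{j+1}$. Hence $[\iota(x),\iota(y)]\in G(F)_{i+j+1}$, that is, $[x,y]\in G(P)_{i+j+1}$.
\end{proof}

\section{The Goussarov--Habiro conjecture with integer coefficients}\label{sec:GH}

We now prove the statements of the introduction.

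\subsection{Surfaces with boundary}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:primes}]
By Lemma \ref{lem:change} and Theorem \ref{th:reduction}, it is enough to study the order of $E_d(G)$ for $G:=G(P)$. By Proposition \ref{prop:planar}, we can use Theorem \ref{th:torsion}, and apply Theorem \ref{th:criterion} with $s=1$.

For $p=2$, the sequence $1,3,5$ shows that $G$ is $2$-regular below $5$. Moreover, $\Tors_2(G_5/G_6)$ is killed by $2$ and $\Tors_2(G_6/G_7)$ is trivial. By case (c), $|E_d(G)|$ is odd for $d\leq 16$.

For $p=3$, the sequence $1,3,5,6$ shows that $G$ is $3$-regular below $6$. By case (a), $3$ does not divide $|E_d(G)|$ for $d\leq 19$.

For $p\geq5$, the sequence $1,3,5,6,7$ shows that $G$ is $p$-regular below $7$. By case (a), $p$ does not divide $|E_d(G)|$ for $d\leq 8p-2$.

This proves the three inequalities. In particular, $E_d(\Sigma)$ is trivial for $d\leq 16$, which is Theorem \ref{th:main}.

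Given $\varepsilon>0$, choose $m$ with $2/(m+1)\leq\varepsilon$. By Theorem \ref{th:torsion}(4), there is a $p_0$, independent of $\Sigma$, such that no $G_j/G_{j+1}$ with $j<m$ has $p$-torsion for $p>p_0$. For these primes, $G$ is $p$-regular below $m$. So a prime $p$ dividing $|E_d(G)|$ satisfies $p\leq p_0$ or $p\leq (d+1)/(m+1)$. Any $d_0\geq\max(1,p_0/\varepsilon)$ will do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:R}]
Here we take $G:=\Cyl(\Sigma)/Y_{d+1}$, with the product given by $\Sigma$. Let $\pi$ be the set of primes invertible in $R$, and let $T$ be the largest finite $\pi$-subgroup of $G$. By Theorem \ref{th:primes}, $E_d(\Sigma)\subset T$.

The ring $J:=\Delta_1(G)/\Delta_{d+1}(G)$ is nilpotent and additively finitely generated. By Theorem \ref{th:reduction}, the universal invariant with values in $R$-modules is given by the composition
$$
G\longrightarrow 1+J\longrightarrow 1+(J\otimes R).
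$$
Both arrows are group homomorphisms whose kernels are finite $\pi$-groups. The last group has no $\pi$-torsion, since it has a finite central series whose quotients are $R$-modules. So the kernel of the composition is $T$.

It remains to check that $x\equiv y$ modulo $T$ if, and only if, $x^n=y^n$ for some $\pi$-number $n$. If $y=xz$ with $z\in T\cap G_i$, then $y^{|T|}=x^{|T|}z'$ with $z'\in T\cap G_{i+1}$. By iteration, $n=|T|^d$ works. Conversely, $G/T$ is nilpotent without $\pi$-torsion, so $n$-th roots are unique in it for every $\pi$-number $n$.
\end{proof}

\begin{remark}\label{rem:next}
The bound $16$ comes from the prime $2$ alone, and further information on torsion would raise it. For instance, suppose that $\Tors_2(G_5/G_7)$ is trivial and that $\Tors_2(G_7/G_8)$ is killed by $2$. Then Proposition \ref{prop:peel} and Proposition \ref{prop:two}, with $m=7$ and $n=8$, give the GHC for $d\leq 18$. We have not verified these two hypotheses. In general, our method needs control of the $2$-torsion up to about degree $d/2$, so it does not by itself reach all degrees.
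\end{remark}

\subsection{Closed surfaces and string links}

\begin{proof}[Proof of Theorem \ref{th:others}]
(1) Let $G:=G(\Sigma)$ and $K:=\sqrt{G_3}$. By Lemma \ref{lem:one} and Proposition \ref{prop:peel}, we have $E_d(G)\simeq E_d(K)$ and $K=K_2$. So $K$ is $p$-regular below $2$ for every $p$. Apply Theorem \ref{th:criterion} with $s=0$ and $m=2$. The order of $E_d(K)$ is odd for $d\leq4$, and it is prime to $p$ for $d<2p$. Hence $E_d(K)=1$ for $d\leq 4$.

(2) Let $G$ be the group of string links modulo $C_{k+1}$-equivalence, for $k$ large, filtered by the $C_i$-equivalence to the trivial string link. Theorem \ref{th:reduction} holds for $G$ and Vassiliev invariants: see \cite[\S 5 and Proposition 6.10]{Hab} and the introduction of \cite{Mas}.

For $j\leq4$, the $C_{j+1}$-equivalence of string links is classified by \emph{integer-valued} Vassiliev invariants of degree at most $j$ \cite{MY1}. After subtraction of its value on the trivial string link, such an invariant restricts to a homomorphism on $G_j/G_{j+1}$. So $G_j/G_{j+1}$ is torsion-free for $j\leq4$, and $G$ is $p$-regular below $5$ for every $p$. Apply Theorem \ref{th:criterion} with $s=0$ and $m=5$. The order of $E_d(G)$ is odd for $d\leq10$, and it is prime to $p$ for $d<5p$. Hence $E_d(G)=1$ for $d\leq 10$.
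\end{proof}

The proof also shows that, in any degree $d$, only primes $p\leq d/2$ can divide $|E_d|$ for closed surfaces, and only primes $p\leq d/5$ for string links.

\section{Appendix: Jacobi diagrams of degree five}

The following lemma was used in Theorem \ref{th:torsion}. It is essentially a compilation of known computations; the low-degree modules are studied further in \cite{NSS3}.

\begin{lemma}\label{lem:five}
The group $\Tors(\A^c_5)$ is killed by $2$.
\end{lemma}

\begin{proof}
We have $\A^c_5=\bigoplus_{l=0}^3\A^c_{5,l}$, where $\A^c_{5,l}$ is spanned by the diagrams with first Betti number $l$. These have $7-2l$ legs. Call a diagram \emph{symmetric} if it has a planar picture which is invariant, colors included, under a reflection. The reflection reverses the cyclic order at each of the five trivalent vertices. So a symmetric diagram is killed by $2$, by the AS relation.

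For $l=0$, the torsion is generated by trees with two equal branches at some vertex \cite{CST}, and these are killed by $2$. For $l=1$, the torsion of $\A^c_{j,1}$ is killed by $2$ for every odd $j$ \cite[Proposition 5.2]{NSS1}.

For $l=2$, let $\Theta\subset\A^c_{5,2}$ be spanned by the theta graphs with one leg on each edge. These are symmetric, so $2\Theta=0$. By \cite[Theorem 1.3]{NSS2}, blowing up a trivalent vertex defines a homomorphism $\A^c_{3,1}\to\A^c_{5,2}$ which induces an isomorphism onto $\A^c_{5,2}/\Theta$. Hence $\A^c_{5,2}\simeq\A^c_{3,1}\oplus\Theta$, and its torsion is killed by $2$.

For $l=3$, a diagram is obtained by attaching one leg to an edge of a connected trivalent graph with four vertices. There are five such graphs. Two of them have at least two self-loops, and give zero by the self-loop relation. A third has exactly one self-loop, and gives zero unless the leg is attached to that loop; the diagram is then symmetric. The last two are the tetrahedron and the square with two opposite sides doubled. In both, every edge is reversed by a reflection of some planar picture, so all the resulting diagrams are symmetric. Hence $2\A^c_{5,3}=0$.
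\end{proof}

\end{document}
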